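\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\newcommand{\Md}{\mathrm{Mod}_{p,\mm}}
\newcommand{\Mdc}{\mathrm{Mod}_{p,\mm,c}}
\newcommand{\Ct}{C_{p,\mm}}
\newcommand{\MX}{\mathcal M_+(X)}
\newcommand{\Ldp}{\mathcal L^p_+(X,\mm)}
\newcommand{\Lpp}{L^p_+(X,\mm)}
\newcommand{\Cb}{\mathrm C_b(X)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A direct proof of the duality between\\
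$p$-modulus and probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambrosio, Di Marino and Savar\'e \cite{ADS} proved that, for $1<p<\infty$,
Fuglede's $p$-modulus is a Choquet capacity, and that on Souslin families of
measures it is dual to plans with barycenter in $L^q$. We give a short proof of
their full theorem. The plan is built directly on the Souslin family, as a limit
of finitely supported weights, each obtained from the previous one by separating
two convex subsets of $\R^k$. The proof uses neither Choquet's theorem, nor the
tightness of the modulus, nor a preliminary duality for compact families.
\end{abstract}

\tableofcontents

\section{Introduction}

The modulus of a family of curves goes back to Ahlfors and Beurling \cite{AB}, and
Fuglede \cite{Fuglede} extended it to families of measures. Let $X$ be a Polish
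space with a finite Borel measure $\mm$, and let $1<p<\infty$. The $p$-modulus of
a family $\Sigma$ of finite Borel measures on $X$ is
\begin{equation}\label{eq:mod}
\Md(\Sigma):=\inf\Big\{\int_X f^p\,\d\mm:\ f:X\to[0,\infty]\text{ Borel},\
\int_X f\,\d\mu\ge1\ \ \forall\mu\in\Sigma\Big\}.
\end{equation}
One can also measure $\Sigma$ from inside, by asking how evenly a random element of
$\Sigma$ can be spread over $X$. The main theorem of Ambrosio, Di Marino and
Savar\'e \cite[Theorem~5.1]{ADS} says that the two measurements agree on every
Souslin family:
\begin{equation}\label{eq:intro}
\Md(\Sigma)^{1/p}=\sup_{\eeta}\frac{\eeta(\Sigma)}{c_q(\eeta)}
=\sup_{\eeta(\Sigma)=1}\frac1{c_q(\eeta)},\qquad q=\frac p{p-1}.
\end{equation}
Here $\eeta$ is a probability measure on the space of measures (a plan), and
$c_q(\eeta)$ is the $L^q(X,\mm)$ norm of the density of its barycenter
$\int\mu\,\d\eeta(\mu)$. The theorem also says that $\Md$ is a Choquet capacity,
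that Souslin families are capacitable, and that bounded continuous functions
suffice in \eqref{eq:mod} when $\Sigma$ is compact. We prove all these statements
in Theorem~\ref{thm:main}.

The difficulty in \eqref{eq:intro} is to produce a plan. In \cite{ADS} this is done
in two stages. For compact $\Sigma$, the plan comes from the Hahn--Banach and Riesz
theorems in $\mathrm C(\Sigma)$. For Souslin $\Sigma$, the authors verify the axioms
of a capacity, prove a tightness estimate for $\Md$ by means of the theorems of Ulam
and Prokhorov, and apply Choquet's capacitability theorem \cite{Choquet}. The later
treatments known to us also start from compact families. For curves, the first
stage is derived from a minimax theorem in \cite[Section~9]{Savare} and
\cite[Proposition~3.20]{AILP}, and \cite{Savare} again reaches Souslin families
through Choquet's theorem. Compact families, the capacity axioms and the case $p=1$
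are studied in \cite{HKMM}. For finite families on a graph, \eqref{eq:intro} is an
instance of Lagrangian duality, see \cite{ACFP}.

Our proof has a single stage, because it takes its compactness from the ball of
$L^p(X,\mm)$ rather than from $\Sigma$. Suppose that $\Sigma$ is split into
countably many arbitrary pieces. A minimax argument on that ball distributes a unit
mass among finitely many of the pieces, in such a way that an inequality expressing
``$\Md(\Sigma)>a^p$'' remains true on average. We then split the pieces and repeat.
Since $\Sigma$ is Souslin, the pieces can be made to shrink to points, and the
weights define a plan with $c_q(\eeta)\le1/a$. Only finitely many pieces are charged
at each step, so this plan lives on a compact subset of $\Sigma$. Thus duality and
capacitability are obtained together. Apart from weak compactness, the tools are
separation in $\R^k$, Kolmogorov's extension theorem, and the outer regularity of
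$\mm$.

Several ingredients are classical. Induction along a Souslin scheme is also how
Choquet's theorem is proved (see \cite[Theorem~30.13]{Kechris}); there one selects
subsets, while here we select the weights of the plan itself. Lemma~\ref{lem:fan}
is Ky Fan's theorem on convex inequalities \cite{Fan}, see also \cite{FGH}. The
summation of errors in Lemma~\ref{lem:H}(iii) is the device behind Fuglede's lemma
\cite{Fuglede}. The continuity of the modulus along increasing sequences goes back
to Ziemer \cite{Ziemer}. Finally, Step~3 in the proof of Theorem~\ref{thm:main},
which is not needed for \eqref{eq:intro}, follows \cite[Theorem~4.9]{HKMM}.

Section~\ref{sec:prelim} contains the definitions and the standard facts we use.
Section~\ref{sec:H} attaches a concave function on $L^p$ to each family of measures.
The plan is constructed in Section~\ref{sec:plan}, and the theorem is deduced in
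Section~\ref{sec:main}. Results from papers available on arXiv are numbered as they
are there.

\section{Notation and preliminary facts}\label{sec:prelim}

Throughout, $X$ is a Polish space, $\mm$ is a finite nonnegative Borel measure on
$X$, $p\in(1,\infty)$ and $q=p/(p-1)$. The set $\MX$ of finite nonnegative Borel
measures on $X$ carries the weak topology induced by $\Cb$. We write $\Ldp$ for the
set of Borel functions $f:X\to[0,\infty]$ with
$\|f\|_p:=(\int_X f^p\,\d\mm)^{1/p}<\infty$, and $\Lpp$ for the cone of their
equivalence classes in $L^p(X,\mm)$. For Borel $f\ge0$ we put
$\pair\mu f:=\int_X f\,\d\mu$; by the monotone class theorem this is a Borel function
of $\mu$. We agree that $\N=\{0,1,\dots\}$, $\inf\emptyset=\infty$,
$\sup\emptyset=0$, $1/0=\infty$ and $1/\infty=0$.

\subsection{Modulus, plans and content}

A function $f\in\Ldp$ is \emph{admissible} for $\Sigma\subset\MX$ if
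$\pair\mu f\ge1$ for all $\mu\in\Sigma$. Thus $\Md(\Sigma)$ is the infimum of
$\|f\|_p^p$ over admissible functions. The infimum over admissible functions in
$\Cb$ is denoted by $\Mdc(\Sigma)$. Both set functions are monotone, and
$\Md\le\Mdc$.

\begin{definition}[Plans and content]
A Borel probability measure $\eeta$ on $\MX$ is a plan with barycenter in
$L^q(X,\mm)$, briefly a plan, if for some $c\in[0,\infty)$
\[
\int\pair\mu f\,\d\eeta(\mu)\le c\,\|f\|_p\qquad\forall f\in\Ldp.
\]
The least such $c$ is denoted by $c_q(\eeta)$. The content of a universally
measurable set $\Sigma\subset\MX$ is
\[
\Ct(\Sigma):=\sup\Big\{\frac{\eeta(\Sigma)}{c_q(\eeta)}:\
\eeta\text{ a plan},\ c_q(\eeta)>0\Big\}
\]
if $\Sigma$ does not contain the null measure, and $\Ct(\Sigma):=\infty$ if it does.
\end{definition}

These are the definitions of \cite{ADS}. By $L^p$--$L^q$ duality, $c_q(\eeta)$ is
the norm described in the Introduction. If $f$ is admissible for a universally
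measurable $\Sigma$ and $\eeta$ is a plan, then
\begin{equation}\label{eq:weak}
\eeta(\Sigma)\le\int\pair\mu f\,\d\eeta(\mu)\le c_q(\eeta)\,\|f\|_p.
\end{equation}

\subsection{Souslin sets and capacities}

Let $\N^\infty$ be the space of sequences of natural numbers, with the product
topology. For $\alpha\in\N^\infty$, let $\alpha|n\in\N^n$ be the list of its first
$n$ terms. A \emph{Souslin} set is a continuous image of a Polish space. If it is
nonempty, it is a continuous image of $\N^\infty$ \cite[Theorem~7.9]{Kechris}.
Souslin subsets of $\MX$ are universally measurable \cite[Theorem~21.10]{Kechris};
we need this only to give a meaning to $\eeta(\Sigma)$.

A \emph{Choquet capacity} is a monotone $[0,\infty]$-valued set function which is
continuous along nondecreasing sequences of arbitrary sets and along nonincreasing
sequences of compact sets. A set is \emph{capacitable} if its capacity is the
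supremum of the capacities of its compact subsets.

\subsection{Semicontinuous functions}

We use the following two standard facts.
\begin{itemize}
\item[(A)] If $f\in\Ldp$ and $\|f\|_p<a$, there is a lower semicontinuous $g\ge f$
with $\|g\|_p<a$.
\item[(B)] Every lower semicontinuous $g:X\to[0,\infty]$ is the limit of a
nondecreasing sequence of nonnegative functions $g_n\in\Cb$. In particular,
$\mu\mapsto\pair\mu g=\sup_n\pair\mu{g_n}$ is lower semicontinuous on $\MX$.
\end{itemize}
For (A), write $f^p=\sum_ic_i\chi_{E_i}$ with $c_i\in(0,\infty)$ and $E_i$ Borel, and
replace each $E_i$ by an open superset of almost the same measure. For (B), take
$g_n(x):=\inf_y\{\min(g(y),n)+n\,\mathsf d(x,y)\}$, where $\mathsf d$ is a distance
inducing the topology.

\subsection{A minimax lemma}

\begin{lemma}[Ky Fan]\label{lem:fan}
Let $B$ be a nonempty compact convex subset of a topological vector space, and let
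$\mathcal G$ be a family of concave upper semicontinuous functions $B\to\R$. If
$\inf_{G\in\mathcal G}G(u)<1$ for every $u\in B$, then some finite convex combination
of elements of $\mathcal G$ is less than $1$ everywhere on $B$.
\end{lemma}

\begin{proof}
The open sets $\{G<\theta\}$, with $G\in\mathcal G$ and $\theta<1$, cover $B$. Hence
$\min_jG_j<\theta$ on $B$ for some $G_1,\dots,G_k\in\mathcal G$ and some $\theta<1$.
The convex sets
\[
D:=\big\{y\in\R^k:\text{ there is $u\in B$ with $y_j\le G_j(u)$ for all $j$}\big\},
\qquad Q:=(\theta,\infty)^k
\]
are then disjoint, so there is $t\in\R^k\setminus\{0\}$ with $t\cdot y\le t\cdot z$
for all $y\in D$, $z\in Q$. Since $t\cdot z$ is bounded below on $Q$, all $t_j$ are
nonnegative, and we may assume $\sum_jt_j=1$. Letting $z\to(\theta,\dots,\theta)$
gives $\sum_jt_jG_j\le\theta$ on $B$.
\end{proof}

We shall apply the lemma to the convex sets
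\[
B_a:=\big\{u\in\Lpp:\ \|u\|_p\le a\big\},\qquad a>0,
\]
with the weak topology. They are compact because $L^p(X,\mm)$ is reflexive.

\section{The relaxed infimum of a family of measures}\label{sec:H}

\begin{definition}[Relaxed infimum]
For an arbitrary set $A\subset\MX$ and $f\in\Ldp$, let
$h_A(f):=\inf_{\mu\in A}\pair\mu f$. We denote by $H_A:\Lpp\to[0,\infty]$ its upper
semicontinuous envelope in the $L^p$ norm:
\[
H_A(u):=\inf_{\eps>0}\ \sup\big\{h_A(f):\ f\in\Ldp,\ \|f-u\|_p<\eps\big\}.
\]
\end{definition}

Clearly $h_A(f)\le H_A(f)$, and $H_A$ decreases when $A$ is enlarged. The point of
the next lemma is that the relaxation preserves the behaviour of $h_A$ under
countable unions.

\begin{lemma}[Properties of $H_A$]\label{lem:H}
Let $A\subset\MX$.
\begin{itemize}
\item[(i)] If $\Md(A)=0$, then $H_A\equiv\infty$.
\item[(ii)] If $\Md(A)>0$, then $H_A$ is finite, concave and weakly upper
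semicontinuous. Moreover, $H_A<1$ on $B_a$ whenever $0<a^p<\Md(A)$.
\item[(iii)] If $A=\bigcup_{i\in\N}A_i$, then $H_A=\inf_iH_{A_i}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f\in\Ldp$ represent $u$, and let $f_n$ be admissible for $A$ with
$\|f_n\|_p\le n^{-2}$. Then $f+nf_n\to u$ in $L^p(X,\mm)$ and $h_A(f+nf_n)\ge n$.

(ii) If $0<t<h_A(f)$, then $f/t$ is admissible for $A$. Hence
$h_A(f)\le\Md(A)^{-1/p}\|f\|_p$, and the same bound holds for $H_A$. This gives
finiteness and the last assertion. The function $h_A$ is superadditive and
positively homogeneous, hence concave, and so its envelope is concave. The sets
$\{H_A\ge t\}$ are therefore convex and closed in norm, hence weakly closed.

(iii) The inequality $\le$ holds by monotonicity. Conversely, let
$t<\inf_iH_{A_i}(u)$ and $\eps>0$. Choose $f_i\in\Ldp$ with $h_{A_i}(f_i)>t$ and
$\|f_i-u\|_p<2^{-i-1}\eps$. Then $f:=\sup_if_i$ satisfies $h_A(f)\ge t$. Since
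$|f-u|\le\sum_i|f_i-u|$ $\mm$-a.e., it also satisfies $\|f-u\|_p<\eps$. As $\eps$ is
arbitrary, $H_A(u)\ge t$.
\end{proof}

\section{Construction of plans with barycenter in $L^q(X,\mm)$}\label{sec:plan}

\begin{proposition}\label{prop:plan}
Let $\Sigma\subset\MX$ be a Souslin set and let $0<a<\Md(\Sigma)^{1/p}$. Then there
are a compact set $K\subset\Sigma$ and a plan $\eeta$ with $\eeta(K)=1$ and
$c_q(\eeta)\le1/a$.
\end{proposition}

\begin{proof}
Since $\Sigma$ is nonempty, there is a continuous surjection
$\phi:\N^\infty\to\Sigma$. For $s\in\N^n$ put
\[
\Sigma_s:=\phi\big(\{\alpha:\ \alpha|n=s\}\big),\qquad
h_s:=h_{\Sigma_s},\qquad H_s:=H_{\Sigma_s}.
\]
The empty sequence corresponds to $\Sigma$, and
$\Sigma_s=\bigcup_{i\in\N}\Sigma_{(s,i)}$ for every $s$.

\smallskip\noindent
\textbf{Step 1.} (The weights.) We construct finitely supported probability measures
$\lambda_n$ on $\N^n$, with supports $S_n$, such that $\lambda_n$ is the marginal of
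$\lambda_{n+1}$ on the first $n$ coordinates and
\begin{equation}\label{eq:inv}
\sum_{s\in S_n}\lambda_n(s)\,H_s<1\qquad\text{on }B_a.
\end{equation}
For $n=0$ this is Lemma~\ref{lem:H}(ii). Given $\lambda_n$, associate with each map
$\sigma:S_n\to\N$ the measure and the function
\[
\lambda^\sigma:=\sum_{s\in S_n}\lambda_n(s)\,\delta_{(s,\sigma(s))},\qquad
G_\sigma:=\sum_{s\in S_n}\lambda_n(s)\,H_{(s,\sigma(s))}.
\]
Every $\lambda^\sigma$ has marginal $\lambda_n$. The values $\sigma(s)$ can be chosen
independently of each other, so Lemma~\ref{lem:H}(iii) gives
\[
\inf_\sigma G_\sigma=\sum_{s\in S_n}\lambda_n(s)\,\inf_iH_{(s,i)}
=\sum_{s\in S_n}\lambda_n(s)\,H_s<1\qquad\text{on }B_a.
\]
Discard those $G_\sigma$ which are identically $\infty$; this does not affect the
infimum. By Lemma~\ref{lem:H}(i),(ii), the others are finite, concave and weakly
upper semicontinuous. Lemma~\ref{lem:fan} provides a finite convex combination with
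$\sum_\sigma t_\sigma G_\sigma<1$ on $B_a$. This is exactly \eqref{eq:inv} for
$\lambda_{n+1}:=\sum_\sigma t_\sigma\lambda^\sigma$.

\smallskip\noindent
\textbf{Step 2.} (The plan.) By Kolmogorov's extension theorem, there is a Borel
probability measure $\lambda$ on $\N^\infty$ under which $\alpha|n$ has law
$\lambda_n$ for every $n$. It is concentrated on
\[
T:=\{\alpha\in\N^\infty:\ \alpha|n\in S_n\text{ for all }n\},
\]
which is compact, being a closed subset of a product of finite sets. Let
$K:=\phi(T)$, and let $\eeta:=\phi_\sharp\lambda$ be the image of $\lambda$ under
$\phi$. Then $K\subset\Sigma$ is compact and $\eeta(K)=1$.

\smallskip\noindent
\textbf{Step 3.} (The barycenter.) Let $f\in\Ldp$ with $\|f\|_p<a$, and let $g\ge f$
be given by (A). By (B), the function $\alpha\mapsto\pair{\phi(\alpha)}g$ is lower
semicontinuous. Its infimum over the cylinder $\{\beta:\beta|n=\alpha|n\}$ is
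$h_{\alpha|n}(g)$, and these cylinders form a decreasing basis of neighbourhoods of
$\alpha$. Therefore $h_{\alpha|n}(g)\uparrow\pair{\phi(\alpha)}g$ for every $\alpha$.
Using monotone convergence, $h_s\le H_s$ and \eqref{eq:inv}, we get
\[
\int\pair\mu f\,\d\eeta(\mu)\le\int\pair{\phi(\alpha)}g\,\d\lambda(\alpha)
=\lim_{n\to\infty}\sum_{s\in S_n}\lambda_n(s)\,h_s(g)\le1.
\]
By homogeneity, $\eeta$ is a plan with $c_q(\eeta)\le1/a$.
\end{proof}

\section{Equality of modulus and content}\label{sec:main}

\begin{theorem}[Ambrosio--Di Marino--Savar\'e]\label{thm:main}
Let $X$ be a Polish space, $\mm\in\MX$ and $p\in(1,\infty)$. Then $\Md$ is a Choquet
capacity on $\MX$. Every Souslin set $\Sigma\subset\MX$ is capacitable, and
\begin{equation}\label{eq:main}
\Md(\Sigma)^{1/p}=\Ct(\Sigma)
=\sup\Big\{\frac1{c_q(\eeta)}:\ \eeta\text{ a plan},\ \eeta(\Sigma)=1\Big\}.
\end{equation}
Finally, $\Md(K)=\Mdc(K)$ for every compact set $K\subset\MX$.
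\end{theorem}

\begin{proof}
\textbf{Step 1.} (Duality and capacitability.) If $0\in\Sigma$, the three terms of
\eqref{eq:main} are infinite (take $\eeta=\delta_0$ in the last one), and so is the
modulus of the compact subset $\{0\}$. Assume $0\notin\Sigma$. Testing with
$f\equiv1$ shows that $c_q(\eeta)>0$ for every plan with $\eeta(\Sigma)=1$. Together
with \eqref{eq:weak}, this gives
\[
\sup_{\eeta(\Sigma)=1}\frac1{c_q(\eeta)}\le\Ct(\Sigma)\le\Md(\Sigma)^{1/p}.
\]
If $\Md(\Sigma)=0$ we are done. Otherwise let $0<a<\Md(\Sigma)^{1/p}$, and take $K$
and $\eeta$ from Proposition~\ref{prop:plan}. Then $\eeta(\Sigma)=1$ and
$1/c_q(\eeta)\ge a$, while \eqref{eq:weak}, applied to $K$, gives
$\Md(K)^{1/p}\ge a$. Letting $a\uparrow\Md(\Sigma)^{1/p}$ proves both
\eqref{eq:main} and the capacitability of $\Sigma$.

\smallskip\noindent
\textbf{Step 2.} (Nondecreasing sequences.) Let $A_n\uparrow A$ be arbitrary subsets
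of $\MX$, and let $0<a<\Md(A)^{1/p}$. By Lemma~\ref{lem:H}, the sets
$\{u\in B_a:H_{A_n}(u)<1\}$ form a nondecreasing open cover of the compact space
$B_a$. Hence $H_{A_n}<1$ on $B_a$ for some $n$. Since $h_{A_n}\le H_{A_n}$, no
function $f$ with $\|f\|_p\le a$ is admissible for this $A_n$, so $\Md(A_n)\ge a^p$.
With monotonicity, this proves $\Md(A_n)\uparrow\Md(A)$.

\smallskip\noindent
\textbf{Step 3.} (Compact sets.) Let $K_n\downarrow K$ be compact subsets of $\MX$.
We claim that
\begin{equation}\label{eq:compact}
\Md(K)\le\inf_n\Md(K_n)\le\inf_n\Mdc(K_n)\le\Md(K).
\end{equation}
Only the last inequality needs a proof. Let $b>\Md(K)^{1/p}$. Take an admissible
function for $K$ of norm less than $b$, multiply it by a constant slightly larger
than $1$, and apply (A). We obtain a lower semicontinuous $g\ge0$ with $\|g\|_p<b$
and $\pair\mu g>1$ for all $\mu\in K$. Let $g_n\uparrow g$ be as in (B). The compact
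sets $\{\mu\in K_n:\pair\mu{g_n}\le1\}$ decrease and have empty intersection, so one
of them is empty. For that $n$ the function $g_n$ is admissible for $K_n$, whence
$\Mdc(K_n)<b^p$. This proves \eqref{eq:compact}.

By \eqref{eq:compact} and Step~2, $\Md$ is a Choquet capacity. Choosing $K_n=K$ in
\eqref{eq:compact} gives $\Md(K)=\Mdc(K)$.
\end{proof}

\begin{remark}[Role of the assumptions]
The assumption $p>1$ enters only through the weak compactness of $B_a$. The topology
of $X$ enters the construction only through (A) and (B), which hold for a finite
Borel measure on any metric space. In particular, Proposition~\ref{prop:plan}
requires neither the completeness nor the separability of $X$.
\end{remark}

The next example shows that the strict inequality $a<\Md(\Sigma)^{1/p}$ in
Proposition~\ref{prop:plan} is necessary.

\begin{example}
Let $X=\{x\}$, $\mm=\delta_x$ and $\Sigma=\{t\delta_x:1<t<2\}$, so that
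$\Md(\Sigma)=1$. Every plan with $\eeta(\Sigma)>0$ satisfies
$c_q(\eeta)=\int\mu(X)\,\d\eeta(\mu)>\eeta(\Sigma)$. Hence the suprema in
\eqref{eq:intro} are not attained. The existence of optimal plans stated in
\cite[Lemma~4.4 and Corollary~5.2(b)]{ADS} therefore needs a further assumption, such
as compactness of $\Sigma$. Those statements are not part of
\cite[Theorem~5.1]{ADS} and are not used in its proof.
\end{example}

\end{document}
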